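\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inv}{^{-1}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title[Orthogonal splittings and the cohomology of $\SL_n(\Z)$]
{Orthogonal splittings and the cohomology of $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Put $\nu_n=n(n-1)/2$. Ash proved that $\SL_n(\Z)$ has nonzero rational
cohomology in degree $\nu_n-n$ when $n=3k+3$, and in degree $\nu_n-(n-1)$ when
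$n=3k+4$. We give a short proof by computing one intersection number in the cone
of positive definite quadratic forms. Apart from matrix algebra, it uses only
the transfer and Poincar\'e duality for manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The group $\SL_n(\Z)$ has virtual cohomological dimension $\nu_n=n(n-1)/2$.
Church, Farb and Putman~\cite{CFP} conjectured that its rational cohomology
vanishes in all degrees above $\nu_n-(n-1)$, and a proof is given in the recent
preprint~\cite{Deng}. The subject of this paper is the following theorem of
Ash~\cite{Ash}, which supplies classes in that degree or the one just below it.

\begin{theorem}\label{main}
For every integer $k\ge0$:

(1) $H^{\nu_n-n}(\SL_n(\Z),\Q)\ne0$ for $n=3k+3$;

(2) $H^{\nu_n-(n-1)}(\SL_n(\Z),\Q)\ne0$ for $n=3k+4$.
\end{theorem}

As Ash points out, the statement is covered by Lee's announcement~\cite{Lee},
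and for even $k$ by work of Brown~\cite{FB}. Ash's proof passes through
Borel--Serre duality to the sharbly resolution of the Steinberg module, and
there multiplies cycles and cocycles taken from~\cite{AGM}. The theorem also
follows from the Hopf algebra structure on Steinberg homology, found by Ash,
Miller and Patzt~\cite{AMP} and by Brown, Chan, Galatius and Payne~\cite{BCGP},
and developed further in~\cite{PW}. These papers obtain many other classes as
well. The simplest earlier proof known to us is the one in~\cite{AMP}. It rests
on Borel--Serre duality, the Solomon--Tits theorem, the sharbly resolution, and
the construction of a differential graded bialgebra structure on the
coinvariants of that resolution.

The proof below needs none of these, and it uses no compactification or
automorphic forms. Cut $\Z^n$ into $k+1$ blocks of size $3$, with one more block
of size $1$ in case~(2). The argument then runs as follows.

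(A) The translates under $\SL_n(\Z)$ of the cone of block diagonal forms are
locally finite and can be oriented invariantly. They therefore define a
cohomology class $\mu$.

(B) We write down a block diagonal form $y$ whose blocks are indecomposable and
of very different magnitudes. Its orbit under the block unipotent group meets
those translates only at the obvious points.

(C) The orbit gives a compact cycle $z$. All the obvious points have the same
sign, so $\mu(z)\ne0$.

The idea of intersecting the cycle of a Levi subgroup with that of a unipotent
radical is due to Ash and Borel~\cite{AB}; see also~\cite{Ash80}, and~\cite{MR}
for the general method of geometric cycles. In that method one usually controls
the intersection by passing to a sufficiently small subgroup of finite index,
which loses the conclusion for $\SL_n(\Z)$ itself. What we add is step (B),
which handles all the $\SL_n(\Z)$-translates at once. The choice of block sizes,
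and the role of their parities, come from~\cite{Ash}.

\section{Quadratic forms and intersection numbers}\label{forms}

Everything in this section is standard. Let $X$ be the open convex cone of
positive definite symmetric real $n\times n$ matrices, and write $q[v]=v\T qv$.
The group $\GL_n(\R)$ acts on $X$ on the right by $q\cdot g=g\T qg$. Fix an
orientation of $X$. It is preserved by the connected group $\SL_n(\R)$.

Let $G=\SL_n(\Z)$, and let $\Gamma$ be the kernel of $G\to\SL_n(\Z/3)$. Then
$\Gamma$ is torsion-free and acts freely and properly discontinuously on $X$.
So $M=X/\Gamma$ is an oriented manifold and a $K(\Gamma,1)$. The transfer
\cite[III.10.4]{KB} gives
\begin{equation}\label{transfer}
H^d(G,\Q)\cong H^d(M,\Q)^{G/\Gamma}.
\end{equation}

Let $W$ be an oriented manifold of dimension $\dim M-d$, without boundary, and
let $f:W\to M$ be smooth and proper. The Poincar\'e dual of the locally finite
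homology class $f_*[W]$ is a class $\mu_f\in H^d(M,\Q)$. We use two of its
properties (see \cite[Chapter VIII]{Dold} for duality and intersection numbers).

(i) If a group acts on $W$ and $M$ by orientation-preserving diffeomorphisms and
$f$ is equivariant, then the group fixes $\mu_f$.

(ii) If $C$ is a closed oriented $d$-manifold and $h:C\to M$ is a smooth map
transverse to $f$, then $\mu_f(h_*[C])$ is the signed count of the pairs $(c,w)$
with $h(c)=f(w)$. The sign of a pair is that of the isomorphism
$T_cC\oplus T_wW\to T_{h(c)}M$.

\section{Splittings}\label{split}

Let $(a_1,\dots,a_r)$ be $(3,\dots,3)$ if $n=3k+3$, and $(3,\dots,3,1)$ if
$n=3k+4$. Write $\R^n=E_1\oplus\dots\oplus E_r$, where $E_1$ is spanned by the
first $a_1$ standard basis vectors, $E_2$ by the next $a_2$, and so on. The word
``block'' refers to this decomposition. Let $\pi_i$ be the matrix of the
projection onto $E_i$. The number of matrix entries above the diagonal blocks is
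\begin{equation}\label{degree}
d=\sum_{i<j}a_ia_j=\nu_n-3(k+1).
\end{equation}
In both cases of Theorem~\ref{main}, this is the required degree.

\begin{definition}
For $q\in X$, a \emph{$q$-projection} is a matrix $p$ with $p^2=p$ and
$p\T q=qp$. Its image and kernel are $q$-orthogonal, so
\begin{equation}\label{pyth}
q[v]=q[pv]+q[v-pv]\ge q[pv]\qquad\text{for all }v\in\R^n.
\end{equation}
\end{definition}

\begin{definition}
Let $G$ act on sets of matrices by $S\cdot\gamma=\gamma\inv S\gamma$. A
\emph{splitting} is a member of the $G$-orbit of the unordered set
$S_0=\{\pi_1,\dots,\pi_r\}$. For a splitting $S$, put
\[
Y_S=\{q\in X:\text{ every $p\in S$ is a $q$-projection}\}.
\]
\end{definition}

A splitting consists of $r$ nonzero integral idempotents with sum $I$. The set
$Y=Y_{S_0}$ is the cone of block diagonal matrices in $X$, and
$Y_{S\cdot\gamma}=Y_S\cdot\gamma$. So each $Y_S$ is a connected submanifold of
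codimension $d$, closed in $X$.

\begin{lemma}\label{finite}
A compact set $\Omega\subset X$ meets $Y_S$ for only finitely many $S$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $c\inv|v|^2\le q[v]\le c|v|^2$ for all $q\in\Omega$ and
$v\in\R^n$. If $Y_S$ meets $\Omega$ and $p\in S$, then \eqref{pyth} gives
$|pv|\le c|v|$ for all $v$. Only finitely many integral matrices $p$ satisfy
this.
\end{proof}

\begin{lemma}\label{orient}
If $\gamma\in G$ fixes $S_0$, then $\gamma$ preserves the orientation of $Y$.
\end{lemma}

\begin{proof}
The cone $Y$ is open in $\bigoplus_i\Sym_{a_i}$, where $\Sym_a$ is the space of
real symmetric $a\times a$ matrices. Since $\gamma$ permutes the $E_i$, it is
the product of a matrix $\diag(g_1,\dots,g_r)$ and a block permutation matrix
that permutes blocks of equal size. The matrices $g_i$ and $-g_i$ act in the
same way on $\Sym_{a_i}$, and since $a_i$ is odd, one of them lies in the
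identity component of $\GL_{a_i}(\R)$. So the first factor preserves
orientation. So does the second, because it permutes copies of $\Sym_3$, which
has even dimension $6$.
\end{proof}

Orient $Y$, and give $Y_{S_0\cdot\gamma}$ the orientation transported by
$\gamma$. By Lemma~\ref{orient}, this depends only on the splitting
$S_0\cdot\gamma$. Thus $G$ preserves the orientation of the disjoint union
\[
\widetilde W=\coprod_S Y_S=\{(S,q): q\in Y_S\}.
\]
The map $\widetilde W\to X$, $(S,q)\mapsto q$, is $G$-equivariant, and it is
proper by Lemma~\ref{finite}. Hence $W=\widetilde W/\Gamma$ is an oriented
manifold. The induced map $f:W\to M$ is proper, because every compact subset of
$M$ lies in the image of a compact subset of $X$. Property (i) now gives:

\begin{corollary}\label{class}
The class $\mu=\mu_f$ lies in $H^d(M,\Q)^{G/\Gamma}$.
\end{corollary}

\section{A unipotent orbit}\label{orbit}

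\begin{definition}
We use the following notation.

\noindent$\bullet$ $N\cong\R^d$ is the manifold of real block upper triangular
matrices whose diagonal blocks are identity matrices. It is a subgroup of
$\SL_n(\R)$, and $N(\Z)=N\cap G$.

\noindent$\bullet$ $b_a$ is the $a\times a$ matrix with $2$ on the diagonal and
$1$ elsewhere. Thus
\[
b_a[x]=x_1^2+\dots+x_a^2+(x_1+\dots+x_a)^2 .
\]
For nonzero $x\in\Z^a$ this is positive and even, hence at least $2$.

\noindent$\bullet$ $y=\diag(t\,b_{a_1},\,t^2b_{a_2},\dots,t^rb_{a_r})\in Y$,
where $t=n^2$.
\end{definition}

The next lemma is the classical fact that the root lattice $A_a$ is
indecomposable, with the usual proof by minimal vectors (compare~\cite{Kneser}).

\begin{lemma}\label{indec}
The only integral $b_a$-projections are $0$ and $I$.
\end{lemma}

\begin{proof}
Let $p$ be one, and let $e$ be a standard basis vector. By \eqref{pyth},
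$2=b_a[pe]+b_a[e-pe]$. So one of the integral vectors $pe$ and $e-pe$ is zero,
and $e$ lies in the kernel or in the image of $p$. These two subspaces are
$b_a$-orthogonal, whereas no two standard basis vectors are. Hence the whole
basis lies in the kernel, or the whole basis lies in the image.
\end{proof}

\begin{lemma}\label{cube}
For each $u\in N$ there is a $\gamma\in N(\Z)$ such that all entries of
$u\gamma$ lie in $[0,1]$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be a position above the diagonal blocks. Adding an integer
multiple of column $\alpha$ to column $\beta$ is right multiplication by an
element of $N(\Z)$. It shifts the $(\alpha,\beta)$ entry by that integer, and
otherwise changes only entries above this one. So we can reduce each column from
the bottom up.
\end{proof}

\begin{theorem}\label{key}
Let $u\in N$ and let $S$ be a splitting. Then $y\cdot u\in Y_S$ if and only if
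$u\in N(\Z)$ and $S=S_0\cdot u$.
\end{theorem}

\begin{proof}
The condition is sufficient because $y\in Y$. Conversely, suppose that
$q=y\cdot u$ lies in $Y_S$. Replacing $(u,S)$ by $(u\gamma,S\cdot\gamma)$ with
$\gamma\in N(\Z)$ affects neither the hypothesis nor the conclusion. So we may
assume that the entries of $u$ lie in $[0,1]$.

\emph{Step 1: Each $p\in S$ is block upper triangular.}
Put $F_i=E_1\oplus\dots\oplus E_i$, and let $e$ be a standard basis vector in
$E_i$. The vector $ue$ lies in $F_i$ and has coordinates in $[0,1]$, so
\[
q[pe]\le q[e]=y[ue]\le t^i\sum_{j\le i}(a_j+a_j^2)\le t^i(n+n^2)<2t^{i+1}.
\]
On the other hand, let $v\in\Z^n$ lie outside $F_i$, and let $v_j$ be its last
nonzero block. Then $j>i$, and the $j$-th block of $uv$ is also $v_j$, so
\[
q[v]=y[uv]\ge t^j\,b_{a_j}[v_j]\ge 2t^{i+1}.
\]
Since $pe$ is integral, it must lie in $F_i$.

\emph{Step 2: $uSu\inv=S_0$.}
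Let $p\in S$ and put $p'=upu\inv$. By Step 1, $p'$ is block upper triangular and
has the same diagonal blocks as $p$. In particular these blocks are integral.
The relation $p\T q=qp$ becomes
\[
(p')\T y=yp'.
\]
The left side is block lower triangular and the right side is block upper
triangular. Hence $p'$ is block diagonal, and its $i$-th block is an integral
$b_{a_i}$-projection. By Lemma~\ref{indec}, $p'$ is the sum of a subset of
$\{\pi_1,\dots,\pi_r\}$. The $r$ matrices $p'$ are nonzero and add up to $I$, so
they are $\pi_1,\dots,\pi_r$ in some order.

\emph{Step 3: $u$ is integral.}
By Step 2, each $u\inv\pi_iu$ belongs to $S$ and is therefore integral. Since
$\pi_iu\pi_i=\pi_i$, the matrix
\[
u\inv=\sum_i u\inv\pi_i=\sum_i(u\inv\pi_iu)\,\pi_i
\]
is integral too. So $u\in N(\Z)$, and $S=S_0\cdot u$ by Step 2.
\end{proof}

\section{Pairing}\label{pair}

Orient $N$. Right translations preserve this orientation, as $N$ is connected.
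The subgroup $N\cap\Gamma$ has index $3^d$ in $N(\Z)$, so by Lemma~\ref{cube}
the quotient $C=N/(N\cap\Gamma)$ is a closed oriented $d$-manifold. The orbit
map $u\mapsto y\cdot u$ induces a smooth map $h:C\to M$. Put
$z=h_*[C]\in H_d(M,\Q)$.

\begin{theorem}\label{number}
(1) $\mu(z)=\pm3^d$. (2) $H^d(\SL_n(\Z),\Q)\ne0$.
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{key}, the pairs in $N\times\widetilde W$ whose two members
have the same image in $X$ are exactly
\[
P_u=\bigl(u,\,(S_0\cdot u,\ y\cdot u)\bigr),\qquad u\in N(\Z).
\]
Suppose that $h(c)=f(w)$ and that $u\in N$ represents $c$. Since $\Gamma$ acts
freely on $X$, the point $w$ has exactly one representative in $\widetilde W$
lying over $y\cdot u$. So the pairs $(c,w)$ with $h(c)=f(w)$ are the images of
the $P_u$, one for each of the $3^d$ cosets in $N(\Z)/(N\cap\Gamma)$.

The derivative of the orbit map at $I$ is $\xi\mapsto y\xi+(y\xi)\T$, where
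$\xi$ runs over the strictly block upper triangular matrices. Since $y$ is block
diagonal and invertible, this is an isomorphism onto the space of symmetric
matrices with zero diagonal blocks. That space is a complement to $T_yY$, so the
intersection at $P_I$ is transverse.

An element $u\in N(\Z)$ acts on $N$, $\widetilde W$ and $X$. It preserves all
three orientations, commutes with the two maps to $X$, and carries $P_I$ to
$P_u$. So every $P_u$ is transverse and has the same sign as $P_I$. Now (1)
follows from property (ii).

(2) The class $\mu$ is nonzero by (1) and invariant by Corollary~\ref{class}.
Apply \eqref{transfer}.
\end{proof}

By \eqref{degree}, $d=\nu_n-n$ when $n=3k+3$, and $d=\nu_n-(n-1)$ when $n=3k+4$.
This completes the proof of Theorem~\ref{main}.

\begin{remark}
On fundamental groups, $h$ is the inclusion of $N\cap\Gamma$ in $\Gamma$. So the
proof also shows that the fundamental class of the nilpotent group $N(\Z)$ has
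nonzero image in $H_d(\SL_n(\Z),\Q)$. For $n=4$, this is the class of the
subgroup $\Z^3$ generated by the elementary matrices of the last column.
\end{remark}

\section{Other block sizes}\label{other}

Apart from the value of $d$, the sizes of the blocks mattered only in
Lemma~\ref{orient}. That lemma fails for the sizes $(3,2)$, because of
$\diag(-1,-1,-1,-1,1)$. It also fails for $(3,1,1)$, because the last two blocks
can be interchanged. These are the two compositions for $n=5$ that are observed
to vanish in~\cite{Ash}.

In the other direction, we get the following at no extra cost. The degrees are
those of the monomials in the classes $t_a$ of \cite[Theorem B]{AMP}, so the
nonvanishing is already known from there.

\begin{theorem}
Let $n=a_1+\dots+a_r\ge2$, where the $a_i$ are positive integers of the same
parity and no value congruent to $1$ or $2$ modulo $4$ is repeated. Then
$H^d(\SL_n(\Z),\Q)\ne0$ for $d=\sum_{i<j}a_ia_j$.
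\end{theorem}

\begin{proof}
It suffices to check Lemma~\ref{orient}. Factor $\gamma$ as in its proof. A
repeated size $a$ has $\dim\Sym_a=a(a+1)/2$ even, so the block permutation
preserves orientation. The other factor acts on $\bigoplus_i\Sym_{a_i}$ with
determinant $\prod_i(\det g_i)^{a_i+1}$, where $\det g_i=\pm1$. If the $a_i$ are
odd, this product is $1$. If they are even, the block permutation matrix has
determinant $1$, and the product equals $\prod_i\det g_i=\det\gamma=1$.
\end{proof}

\end{document}
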